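# The Ising-type six-vertex model from one binomial formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bazhanov and Sergeev showed that the six-vertex model of arbitrary spin is an integrable Ising-type model with two-spin interactions. We give a short, self-contained proof. Their star–triangle relation is a binomial formula in the quantum plane, and it follows by telescoping. Their face weight is the change of basis obtained by using this formula twice. One product of three powers of linear forms then gives the star–star relation, the Yang–Baxter equation and the commutativity of transfer matrices together.

## 1. The theorem

We treat $q$ and all rapidities as indeterminates. Specialisations are dealt with in Section 6. Put $Q=q^2$ and $[x]=x-x^{-1}$. Define $(x)_n$ for $n\in\mathbb Z$ by $(x)_0=1$ and $(x)_{n+1}=(1-xQ^n)(x)_n$. The edge weights of [1] are

$$V_x(n)=\Big(\frac qx\Big)^n\frac{(x^2)_n}{(Q)_n}\quad(n\ge0),\qquad V_x(n)=0\quad(n<0),\qquad W_{x,y}(n)=\Big(\frac yx\Big)^n\frac{(x^2)_n}{(y^2)_n}.$$

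Write $\mathbf x=(x,x')$, $\mathbf y=(y,y')$, $\mathbf z=(z,z')$. For integer heights with $d\le b\le a$ and $d\le c\le a$, the two four-edge stars are

$$\mathcal W(a,b,c,d\,|\,\mathbf x,\mathbf y)=\frac{V_{y/y'}(b-d)}{V_{y/y'}(a-c)}\sum_{n=\max(b,c)}^{a}\frac{V_{x/y'}(a-n)V_{y'/x'}(n-b)V_{y/x}(n-c)}{V_{y/x'}(n-d)},\tag{1}$$

$$\overline{\mathcal W}(a,b,c,d\,|\,\mathbf x,\mathbf y)=\frac{V_{x/x'}(a-b)}{V_{x/x'}(c-d)}\sum_{n=d}^{\min(b,c)}\frac{V_{x/y'}(n-d)V_{y'/x'}(c-n)V_{y/x}(b-n)}{V_{y/x'}(a-n)}.\tag{2}$$

Both are zero for other heights. The vertex form of $\mathcal W$, with lower indices labelling rows, is

$$\mathcal R_{i_1i_2}^{j_1j_2}=\delta_{i_1+i_2,\,j_1+j_2}\,\mathcal W(i_1+i_2,j_2,i_1,0).$$

Fix column rapidities $\mathbf x_1,\dots,\mathbf x_N$, a field $\omega$ and an integer $M\ge0$. The transfer matrix is indexed by sequences $a_1\le\dots\le a_{N+1}=a_1+M$:

$$\mathbb T(y,y')_a^b=\omega^{b_1-a_1}\prod_{m=1}^N\mathcal W(b_{m+1},b_m,a_{m+1},a_m\,|\,\mathbf x_m,\mathbf y).$$

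A vertical field would only multiply it by a scalar. The prefactors in (1) cancel along the row. What remains is a sum, over the central spins $n$, of a product of two-spin weights. Thus $\mathbb T$ is the transfer matrix of an Ising-type model.

Finally, the standard $U_q(sl_2)$ $L$-operator $\mathcal L(\mathbf x,y)$ of spin $s$, where $q^{2s}=x'/x$, has the nonzero entries

$$\mathcal L_{i,0}^{i,0}=[q^{-i}x'/y],\qquad \mathcal L_{i,0}^{i-1,1}=[q^i],\qquad \mathcal L_{i,1}^{i+1,0}=[q^{-i}x'/x],\qquad \mathcal L_{i,1}^{i,1}=[q^ix/y].\tag{3}$$

**Theorem** (Bazhanov–Sergeev [1]).

**(a) Star–triangle relation.** For all integers $a,b,c$,
$$\sum_d V_{y/z}(a-d)\,W_{z,x}(d-b)\,V_{x/y}(d-c)=W_{z,y}(c-b)\,V_{x/z}(a-c)\,W_{y,x}(a-b).$$
Negating all the spins gives the other star–triangle relation of [1].

**(b) Star–star relation.** $\mathcal W=\overline{\mathcal W}$.

**(c) Yang–Baxter equation.**
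$$\begin{aligned}&\sum_a\mathcal W(g,a,b,f|\mathbf x,\mathbf y)\,\mathcal W(c,e,g,a|\mathbf x,\mathbf z)\,\mathcal W(e,d,a,f|\mathbf y,\mathbf z)\\&\qquad=\sum_h\mathcal W(c,h,g,b|\mathbf y,\mathbf z)\,\mathcal W(h,d,b,f|\mathbf x,\mathbf z)\,\mathcal W(c,e,h,d|\mathbf x,\mathbf y).\end{aligned}$$
Equivalently, $\mathcal R_{12}\mathcal R_{13}\mathcal R_{23}=\mathcal R_{23}\mathcal R_{13}\mathcal R_{12}$.

**(d) Commutativity.** The matrices $\mathbb T(y,y')$ commute. More precisely, $\mathbb T(y,y')\mathbb T(z,z')$ is symmetric in $y,z$ and, separately, in $y',z'$.

**(e) Identification.** $\mathcal R$ is the higher-spin six-vertex $R$-matrix. That is, it is the unique matrix that is independent of $z$, conserves $i_1+i_2$, has $\mathcal R_{00}^{00}=1$ and satisfies
$$\mathcal R_{12}\,\mathcal L_{13}(\mathbf x,z)\,\mathcal L_{23}(\mathbf y,z)=\mathcal L_{23}(\mathbf y,z)\,\mathcal L_{13}(\mathbf x,z)\,\mathcal R_{12}.\tag{4}$$
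If $x'=q^Ix$ or $y'=q^Jy$ with $I,J\in\mathbb Z_{\ge0}$, the corresponding indices can be restricted to $\{0,\dots,I\}$ or $\{0,\dots,J\}$. The case $I=J=1$ is the ordinary six-vertex model.

## 2. Earlier proofs and what is new

In [1], part (a) is reduced to the $q$-Pfaff–Saalschütz sum. Part (b) comes from Sears's ${}_4\phi_3$ transformation, or from four uses of (a) and an inversion relation. Part (c) takes four star–star moves on a ten-site graph. Part (e) is a comparison with Mangazeev's formula [2], which was derived from the tetrahedron equation.

Apart from fusion and continuation in the spin [3], two more conceptual routes are known.

* **Parameter permutations.** Derkachov, Karakhanyan and Kirschner [4] factor the $R$-operator into operators that exchange single rapidities, and verify the Coxeter relations for them. To reach (1) one must still extract matrix elements. Korotkikh [5] has the two factorisations of $\mathcal R$ that amount to (b), as isomorphisms between irreducible tensor products of modules over the quantum loop algebra. The recent paper [6] follows this route.
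* **Weight functions.** Felder, Tarasov and Varchenko [7] realise $R$-matrices as transition matrices between bases of symmetrised functions, with one variable per particle. See [8, App. C] for the present case. The Yang–Baxter equation is then automatic, but one must prove a basis theorem and compute the transition coefficients separately.

We borrow the idea of exchanging single rapidities from the first route, and the idea of changing basis from the second. Computing a change of basis by two binomial expansions is Rosengren's method for $6j$-symbols [9]. Formula (11) below is a degenerate case of his construction, written in the quantum plane. Deriving star–triangle relations from identities for $q$-exponentials goes back to Faddeev and Volkov (see [10]). Noncommutative binomial formulas with $q$-Hahn coefficients occur in [11].

**What is new** is the proof, and specifically the product (13) of the explicit forms (12). It was suggested by the Feigin–Odesskii shuffle algebras [12], but needs nothing from their theory. The product replaces the weight functions. Its linear independence is read off from a leading term, and its transition coefficients are exactly the weights (1), with no gauge factors.

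As a result, no Coxeter relation has to be checked. The proof uses no symmetrisation, irreducibility theorem, fusion, or ${}_3\phi_2$ or ${}_4\phi_3$ identity. Its only inputs are the two elementary $q$-binomial theorems (5) and (6), whose proofs we recall.

## 3. The binomial formula, and part (a)

Let $\mathsf E(Z)=\sum_{n\ge0}Z^n/(Q)_n$, a formal power series. Then

$$\mathsf E(X+Y)=\mathsf E(X)\,\mathsf E(Y)\qquad\text{if }YX=QXY,\tag{5}$$

$$\sum_{n\ge0}V_x(n)Z^n=\mathsf E(qZ/x)\,\mathsf E(qxZ)^{-1}.\tag{6}$$

Schützenberger's identity (5) says that $(X+Y)^n=\sum_k\frac{(Q)_n}{(Q)_k(Q)_{n-k}}X^kY^{n-k}$. This follows by induction from the $Q$-Pascal rule. For (6), use $\mathsf E(QZ)=(1-Z)\mathsf E(Z)$. Both sides have constant term $1$ and solve $(1-qxZ)F(QZ)=(1-qZ/x)F(Z)$, which determines all coefficients.

**Lemma 1.** *Let $vu=Quv$ and $\ell_\alpha=\alpha u+\alpha^{-1}v$. Then*

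$$V_{x/z}(n)\,\ell_y^{\,n}=\sum_{k=0}^nV_{x/y}(k)\,V_{y/z}(n-k)\,\ell_z^{\,k}\,\ell_x^{\,n-k}.\tag{7}$$

*Proof.* Work with formal power series in $u,v$. Put $p=xyz$ and

$$U_\alpha=\mathsf E(qp\,\alpha^{-2}u),\qquad H_\alpha=\mathsf E(qp^{-1}\alpha^2v),\qquad G_\alpha=U_\alpha H_\alpha^{-1}.$$

Let $(\alpha,\beta,\gamma)$ be any ordering of $x,y,z$. By (5), $\mathsf E(q\beta\alpha^{-1}\ell_\gamma)=U_\alpha H_\beta$. The $H$'s commute with each other, so (6) gives

$$\sum_nV_{\alpha/\beta}(n)\,\ell_\gamma^{\,n}=U_\alpha H_\beta\,(U_\beta H_\alpha)^{-1}=G_\alpha G_\beta^{-1}.$$

Thus (7) is the degree $n$ part of $G_xG_z^{-1}=(G_xG_y^{-1})(G_yG_z^{-1})$. ∎

**Proof of (a).** On functions of $m\in\mathbb Z$, let $(Sf)(m)=f(m+1)$, and take $u=-Q^mS$ and $v=S$. Then $\ell_\alpha=\phi_\alpha^{-1}S\phi_\alpha$, where $\phi_\alpha(m)=\alpha^{-m}(\alpha^2)_m$. Also $W_{\alpha,\beta}=\phi_\alpha/\phi_\beta$. The $(m,m+n)$ entry of (7), multiplied by $\phi_z(m)/\phi_x(m+n)$, is

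$$W_{z,y}(m)\,V_{x/z}(n)\,W_{y,x}(m+n)=\sum_kV_{x/y}(k)\,W_{z,x}(m+k)\,V_{y/z}(n-k).$$

This is (a) with $m=c-b$, $n=a-c$ and $k=d-c$. For $a<c$ both sides of (a) vanish. ∎

The operators $u^iv^j$ are nonzero multiples of $Q^{im}S^{i+j}$, so they are linearly independent. Hence (a) is equivalent to Lemma 1. The next two sections therefore also recover the conclusion of [1] that the star–triangle relation implies (b), (c) and (d).

## 4. Changing basis: parts (b) and (c)

### Two intervals

Take heights $d\le c\le a$, and label the intervals $[d,c]$ and $[c,a]$ by $(x,x')$ and $(y,y')$. We define two *moves*. Each is a matrix that takes the middle height $c$ to a new height $n\in[d,a]$, together with a change of labels:

$$A(c,n)=\frac{V_{y/x}(n-c)\,V_{x/y'}(a-n)}{V_{y/y'}(a-c)},\qquad\text{new labels }(y,x'),\ (x,y');$$

$$B(c,n)=\frac{V_{x/y'}(n-d)\,V_{y'/x'}(c-n)}{V_{x/x'}(c-d)},\qquad\text{new labels }(x,y'),\ (y,x').$$

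A word in the moves is read from left to right. It denotes the product of the matrices, each evaluated at the labels left by the preceding moves. With this convention, definitions (1) and (2) say term by term that

$$\mathcal W(a,b,c,d)=(AB)(c,b),\qquad \overline{\mathcal W}(a,b,c,d)=(BA)(c,b).\tag{8}$$

Attach to the labelled intervals the product $\ell_{y'}^{\,c-d}\ell_x^{\,a-c}$. Expand its right factor by (7), with $(y,x,y')$ in place of $(x,y,z)$. Alternatively, expand its left factor, with $(x,y',x')$ in place of $(x,y,z)$. The results are

$$\ell_{y'}^{\,c-d}\ell_x^{\,a-c}=\sum_nA(c,n)\,\ell_{y'}^{\,n-d}\ell_y^{\,a-n},\tag{9}$$

$$\ell_{y'}^{\,c-d}\ell_x^{\,a-c}=\sum_nB(c,n)\,\ell_{x'}^{\,n-d}\ell_x^{\,a-n}.\tag{10}$$

So *each move expands the product for the old labels in the products for the new labels*. In particular,

$$\ell_{y'}^{\,i_1}\ell_x^{\,i_2}=\sum_{j_1,j_2}\mathcal R_{i_1i_2}^{j_1j_2}\,\ell_{x'}^{\,j_2}\ell_y^{\,j_1}.\tag{11}$$

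### Three intervals

Now take heights $h_0\le h_1\le h_2\le h_3$, with $h_0$ and $h_3$ fixed. Label the three intervals by $\mathbf x,\mathbf y,\mathbf z$. For $r=1,2$, let $A_r$ and $B_r$ be the moves at the height $h_r$.

**Proposition 2.** *The matrix of a word in $A_1,A_2,B_1,B_2$ depends only on the final arrangement of the labels.*

*Proof.* Use the skew polynomial ring with relations

$$tw=wt,\qquad t\theta=Q\theta t,\qquad w\theta=Q\theta w.$$

It has the basis $t^jw^k\theta^m$. Put

$$\ell_{\alpha,\beta}=\ell_{\beta,\alpha}=\Big(\alpha+\frac t\alpha\Big)\Big(\beta+\frac t\beta\Big)\theta+\frac w{\alpha\beta}.\tag{12}$$

For fixed $\beta$ we have $\ell_{\alpha,\beta}=\alpha u+\alpha^{-1}v$, with $u=(\beta+t/\beta)\theta$ and $v=tu+w/\beta$. Since $tu=Qut$ and $wu=Quw$, we have $vu=Quv$. Hence (9) and (10) hold in either index of $\ell_{\alpha,\beta}$ when the other is fixed.

Attach to the three labelled intervals the product

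$$P_h=\ell_{y',z'}^{\,h_1-h_0}\;\ell_{x,z'}^{\,h_2-h_1}\;\ell_{x,y}^{\,h_3-h_2}.\tag{13}$$

* Its first two factors are the two-interval product for $\mathbf x,\mathbf y$, with fixed index $z'$. The third factor is unchanged by $x\leftrightarrow y$ and by $x'\leftrightarrow y'$.
* Its last two factors are the two-interval product for $\mathbf y,\mathbf z$, with fixed index $x$. The first factor is unchanged by $y\leftrightarrow z$ and by $y'\leftrightarrow z'$.

So every move, and hence every word, expands the $P_h$ for the initial labels in the $P_h$ for the final labels. It remains to show that the $P_h$ for a given arrangement are linearly independent. After renaming the indeterminates, we may take the arrangement in (13).

Multiply the three forms in (13) by $1/(y'z')$, $x/z'$ and $xy$ respectively. They become polynomials in $x,y,1/y',1/z'$. When these four quantities are set to zero, the products become

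$$\theta^i\,(t\theta)^j\,(t^2\theta+w)^k.$$

The term of highest degree in $w$ is a power of $Q$ times $t^jw^k\theta^{i+j}$, and it determines $(i,j,k)$. So the specialised products are independent. A maximal minor of the coefficient matrix is therefore nonzero at this point, and hence is a nonzero polynomial. ∎

**Proof of (b).** The words $A_1B_1$ and $B_1A_1$ both exchange $\mathbf x$ and $\mathbf y$. Apply Proposition 2 and (8). ∎

**Proof of (c).** Put $R_r=A_rB_r$. The words $R_1R_2R_1$ and $R_2R_1R_2$ both lead to the arrangement $\mathbf z,\mathbf y,\mathbf x$. By (8), their entries from $(f,b,g,c)$ to $(f,d,e,c)$ are the two sides of (c). If either sequence fails to be nondecreasing, both sides vanish. ∎

## 5. Transfer matrices: part (d)

Fix rows $a$ and $c$ with $a_m\le c_m$ for all $m$. All other entries of $\mathbb T(y,y')\mathbb T(z,z')$ vanish. Start from the labels $\mathbf x_m,\mathbf y,\mathbf z$, and take the entries of $R_1R_2$ from $(a_m,a_{m+1},b_{m+1},c_{m+1})$ to $(a_m,b_m,c_m,c_{m+1})$. They are the weights of the two faces in column $m$. Arrange them in a matrix $C_m$, with rows indexed by $b_{m+1}-a_{m+1}$ and columns by $b_m-a_m$. Then

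$$\big(\mathbb T(y,y')\,\mathbb T(z,z')\big)_a^c=\omega^{c_1-a_1}\operatorname{tr}(C_N\cdots C_1).$$

Let $X$ be $A$ or $B$. Proposition 2 gives $R_1R_2X_1=X_2R_1R_2$, that is,

$$C_m\,X^{(m)}=X^{(m+1)}\,\widetilde C_m .$$

Here $X^{(m)}$ is the move $X$ for the labels $\mathbf y,\mathbf z$ and end heights $a_m,c_m$. The tilde denotes $y\leftrightarrow z$ if $X=A$, and $y'\leftrightarrow z'$ if $X=B$.

Each $X^{(m)}$ is invertible, because the word $XX$ restores the labels and so is the identity. Also $X^{(N+1)}=X^{(1)}$, because $c_{N+1}-a_{N+1}=c_1-a_1$. Hence $C_N\cdots C_1$ and $\widetilde C_N\cdots\widetilde C_1$ are conjugate and have the same trace. ∎

## 6. The six-vertex model: part (e)

**Specialisation.** In $A$ and $B$ the factors $(Q)_k$ combine into Gaussian binomial coefficients, which are polynomials. So, apart from monomials, the denominators in (1) are of the forms $(y^2/y'^2)_k$ and $(y^2/x'^2)_k$. Those in (2) are of the forms $(x^2/x'^2)_k$ and $(y^2/x'^2)_k$. By (b), $\mathcal W$ can have poles only where $(x'/y)^2\in\{1,Q,Q^2,\dots\}$. Thus (c) and (d) hold for all nonzero complex parameters that avoid these poles, even if $q$ is a root of unity.

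**Reduction.** We have $V_{q^{-J}}(k)=0$ exactly when $k>J$ or $k<0$. If $y'=q^Jy$, the prefactor of (1) therefore gives

$$\mathcal R_{i_1i_2}^{j_1j_2}=0\qquad\text{for } i_2\le J<j_2.\tag{14}$$

If $x'=q^Ix$, the prefactor of (2) gives the same for $i_1\le I<j_1$. So $\mathcal R$ is block triangular, and (c) restricts to the finite blocks.

**The case $J=1$.** Put $\xi=y/x'$. Since $V_x(n)=\prod_{k=1}^n[q^{k-1}x]/[q^k]$, we have

$$V_{1/q}(1)=-1,\qquad \frac{V_{q\xi}(i)}{V_\xi(i)}=\frac{[q^i\xi]}{[\xi]},\qquad \frac{V_{q\xi}(i-1)}{V_\xi(i)}=\frac{[q^i]}{[\xi]}.$$

Let $\eta=q^{i_1}\xi$ if $j_2=0$, and $\eta=q^{i_1}$ if $j_2=1$. The sum (1) has at most two terms, and gives

$$\mathcal R_{i_1,0}^{j_1j_2}=(-1)^{j_2}\frac{[\eta]}{[\xi]},\qquad 
\mathcal R_{i_1,1}^{j_1j_2}=(-1)^{j_2+1}\frac{[y/x][q\eta]+[x/(qy)][\eta]}{[q][\xi]}=(-1)^{j_2}\frac{[\eta x/y]}{[\xi]}.$$

By (3), this block is $\mathcal L(\mathbf x,y)/[x'/y]$. So (4) is (c) at $z'=qz$. If also $x'=qx$, the entries (3) are the six-vertex weights $[qx/y]$, $[x/y]$ and $[q]$.

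**Uniqueness.** Clearly $\mathcal R_{00}^{00}=1$. Let $D$ be the difference of two normalised solutions of (4), so that $\langle0,0|D=0$. Suppose that $\langle i,j|D=0$. Take the $(1,0)$ entry of (4) in the third space and apply it to $\langle i,j|$. This gives

$$[q^{-j}y'/y]\,[q^{-i}x'/z]\;\langle i,j+1|D\;+\;[q^{-i}x'/x]\,[q^jy/z]\;\langle i+1,j|D=0.$$

The two coefficients are linearly independent functions of $z$, so both rows vanish. By induction $D=0$. This completes the proof of the Theorem. ∎

## 7. Further consequences

Nothing in this section is needed for the Theorem. It shows that the factorisation results of [1] also follow quickly.

### The box $R$-matrix

For $a\le b'\le a'\le b$, the box weight of [1, §5] is

$$\mathbb R_{a,b}^{a',b'}=\frac{V_{y/x}(b'-a)\,V_{x/y'}(a'-b')\,V_{y'/x'}(b-a')}{V_{y/x'}(b-a)}.$$

This is the entry of $A_1B_2$ from $(h_1,h_2)=(a,b)$ to $(b',a')$, for the labels $(x,*),(y,x'),(*,y')$. The starred rapidities do not occur in it.

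For four intervals labelled $(x,*),(y,x'),(z,y'),(*,z')$, the Yang–Baxter equation for $\mathbb R$ reads

$$(A_1B_2)(A_2B_3)(A_1B_2)=(A_2B_3)(A_1B_2)(A_2B_3).$$

Each $A_r$ commutes with each $B_s$, by Proposition 2 if $|r-s|\le1$ and trivially otherwise. Proposition 2 also gives $A_1A_2A_1=A_2A_1A_2$ and $B_2B_3B_2=B_3B_2B_3$. The equation follows.

### Factorisation into Baxter operators

We argue as Derkachov and Manashov do in [13]. Define the vertex transfer matrix by

$$\mathsf t(y,y')_i^j=(y'/y)^M\sum_{b_1\ge a_1}\mathbb T(y,y')_a^b,\qquad i_m=a_{m+1}-a_m,\quad j_m=b_{m+1}-b_m.$$

It is a formal power series in $\omega$. By (2), it converges away from the poles if $|q|<1$ and $|\omega\prod_m x_m/x'_m|<1$. Since $\mathbb T$ is invariant under a common shift of all heights, (d) holds for $\mathsf t$ too.

The expression $(\alpha\beta)^nV_{\alpha/\beta}(n)$ is a polynomial in $\alpha,\beta$ that is nonzero at $\alpha=0$. So (2) shows that $\widehat{\mathcal R}=y'^{\,i_1}y^{-j_1}\mathcal R$, and hence $\mathsf t$, is regular at $y=0$ and $y'=0$. At $y=y'=0$, formula (11) becomes

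$$v^{i_1}\ell_x^{\,i_2}=\sum\widehat{\mathcal R}_{i_1i_2}^{j_1j_2}\,\ell_{x'}^{\,j_2}v^{j_1}.$$

Compare the highest powers of $u$. The coefficient vanishes for $j_2>i_2$, and equals $(Q^{i_1}x/x')^{i_2}$ for $j_2=i_2$. In a periodic row all the differences $b_m-a_m$ must therefore be equal. Hence $\mathsf t(0,0)$ is the scalar $(1-\omega\kappa)^{-1}$, where $\kappa=Q^M\prod_mx_m/x'_m$. Now (d) at $z=z'=0$ gives

$$\mathsf t(y,y')=(1-\omega\kappa)\;\mathsf t(0,y')\;\mathsf t(y,0).\tag{15}$$

Up to scalar normalisations, the two factors are $\mathbf Q(y')$ and $\overline{\mathbf Q}(y/q)$. So (15) is the factorisation proved in [1, App. D].

### The functional relations

Let $y'=q^Jy$ and $r=J+1$. By (14), in a periodic row the differences $b_m-a_m$ are either all at most $J$ or all at least $r$. The rows of the first kind give the spin-$J/2$ transfer matrix $\mathsf t_J(y)$.

For the second kind, consider the block of $\mathcal L(\mathbf y,z)$ with indices at least $r$, shifted down by $r$. By (3), it has the same diagonal entries as $\mathcal L((qy',y/q),z)$, and the same nonzero products of opposite off-diagonal entries. So the two are conjugate by a diagonal matrix.

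By the uniqueness argument of Section 6, the same matrix conjugates the corresponding block of $\mathcal R$ to a multiple of $\mathcal R(\mathbf x,(qy',y/q))$. The multiple is $\mathcal R_{0r}^{0r}=V_{y/x}(r)/V_{y/x'}(r)$. The conjugation cancels along the row, so

$$\mathsf t_J(y)=\mathsf t(y,y')-(\omega\kappa)^r\prod_{m=1}^N\frac{(y^2/x_m^2)_r}{(y^2/x_m'^2)_r}\;\mathsf t(qy',y/q).$$

Together with (15), this is the relation from which [1, §6] reads off the quantum Wronskian ($J=0$) and the $TQ$-equations ($J=0,1$).

We have not revisited the other topics of [1], such as the Bethe ansatz, the Fourier transform between $\mathbb R$ and $\mathcal R$, or the $sl(n)$ extension conjectured there.
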